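\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Jn}{\mathcal{J}^{(n)}}

\title{A short proof of strong convergence for homogeneous approximations
to inhomogeneous Markov jump processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bladt and Peralta approximate a time-inhomogeneous Markov jump process by
reading its states on a Poisson grid of intensity $n$ and replaying them on an
independent grid. They prove almost sure convergence in the Skorokhod $J_1$
sense at rate $(\log n)n^{-1/2+\varepsilon/2}$. This note derives their theorem
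from the Laplace transform of the exponential distribution and a geometric
series. The argument needs no maximal inequality and no estimate of Erlang
moments. It also removes the $\varepsilon$ from the rate and gives an explicit
exponential tail bound, for a single choice of the distance. An application to
absorption times is included.
\end{abstract}

A time-inhomogeneous Markov jump process (MJP) with bounded intensities can be
built so that it moves only at the arrivals of a Poisson process. This is the
uniformization method \cite{jensen,vandijk}. Bladt and Peralta \cite{BP} turned
it into an approximation scheme: record the states of the MJP $\J$ along a
Poisson grid of intensity $n$, and let $\Jn$ run through the same states along a
second, independent grid. Given the first grid, $\Jn$ is a coordinate of a
time-homogeneous MJP, which makes it tractable. The scheme was extended to
semi-Markov processes in \cite{BMP}, and the estimate of \cite{BP} on the
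distance between the two grids was reused for fluid processes in \cite{AMP}.

The main theorem of Bladt and Peralta \cite[Theorem 3]{BP} concerns a Skorokhod
distance $d_{J_1}$, recalled in \eqref{eq:dist} below, which depends on a
sequence of time horizons $\{c_k\}$. It states that for every $q>0$ and
$\varepsilon\in(0,1)$ the horizons can be chosen so that, with
$\kappa=4e^{1/2+\varepsilon/2+2q}$,
\begin{equation}\label{eq:BP}
\P\Big(d_{J_1}(\Jn,\J)\ge 3\kappa\,(\log n)\,n^{-1/2+\varepsilon/2}\Big)
=o(n^{-q}),
\end{equation}
and that $\Jn\to\J$ almost surely in the $J_1$ topology. Their proof, the only
one of \eqref{eq:BP} known to us, stops both grids at the index
$\lfloor n^{1+\varepsilon}\rfloor$ and compares each with a deterministic grid.
The comparison uses Doob's inequality at the order $2\lfloor\log n\rfloor$ and a
bound on Erlang central moments from \cite{NP}. Since the stopped grid ends at a
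random time, one must also control the event that it ends too early, and the
horizons are fitted to $q$ and $\varepsilon$ for that purpose.

The goal of this note is a proof without these steps. The idea is to let the
tolerated gap between the grids grow linearly with elapsed time. This attaches a
discount factor to the exponential moment of each gap, and the discounted moments
can be summed over the \emph{whole} grid as a geometric series. A linear bound
also survives linear interpolation, so it holds at all times, and the time change
can be cut at a deterministic instant. The outcome is the inequality
\[
\E\exp\big(\sqrt n\,d_{J_1}(\Jn,\J)\big)\le 5n^3,
\]
from which \eqref{eq:BP} follows by Markov's inequality.

The coupling, and the use of a piecewise linear time change to align the grids,
are due to \cite{BP}. The probabilistic device is classical in other settings.
Exponential bounds on the all-time maximum of a random walk with negative drift
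are those of Lundberg in risk theory (see \cite{AA}) and Kingman \cite{kingman}
in queueing. Bounding such a maximum by a geometric sum of moment generating
functions is familiar from queueing networks (see e.g.\ Chang \cite{chang}), and
the advantages of linear boundaries over fixed horizons are developed by Howard
et al.\ \cite{HRMS}. Our contribution is to apply this device to the time change
itself. We use no estimate from any of these works.

Section \ref{sec:prelim} fixes notation. Section \ref{sec:strong} recalls the
construction and contains the proof. Section \ref{sec:iph} treats absorption
times, and Section \ref{sec:ext} notes other processes to which the proof
applies.

\section{Preliminaries}\label{sec:prelim}

Let $\mathcal E=\{1,\dots,p\}$, and let
$\bm\Lambda(t)=\{\Lambda_{ij}(t)\}_{i,j\in\mathcal E}$, $t\ge0$, be a Borel
measurable matrix function with nonnegative off-diagonal entries and nonpositive
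row sums. We consider an MJP $\J=\{J(t)\}_{t\ge0}$ with these intensities and
with initial distribution $\bm\alpha$ on $\mathcal E$. Upon termination it enters
an absorbing state $\star$. The set $\mathcal E_\star=\mathcal E\cup\{\star\}$
carries the discrete metric $d_{\mathcal E}$, with values $0$ and $1$.

Let $\mathbb H$ be the set of homeomorphisms of $\mathbb R_+=[0,\infty)$, and let
$\{c_k\}_{k\ge1}$ be a nonnegative sequence tending to infinity. For c\`adl\`ag
paths $y,z:\mathbb R_+\to\mathcal E_\star$, the distance used in \cite{BP} is
\begin{equation}\label{eq:dist}
d_{J_1}(y,z)=\inf_{\Delta\in\mathbb H}\left\{
\left(\sum_{k=1}^\infty 2^{-k}\sup_{s\le c_k}
d_{\mathcal E}\big(y(\Delta(s)),z(s)\big)\right)
\vee\sup_{s\ge0}|\Delta(s)-s|\right\}.
\end{equation}
By the usual criterion \cite[Theorem VI.1.14]{JS}, $y_n\to z$ in the $J_1$
topology when there are $\Delta_n\in\mathbb H$ converging uniformly to the
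identity such that $y_n\circ\Delta_n\to z$ uniformly on compact intervals. This
holds whenever $d_{J_1}(y_n,z)\to0$, as one sees by taking near-minimizers in
\eqref{eq:dist}. All logarithms below are natural.

\section{Strong convergence of the homogeneous approximations}\label{sec:strong}

We work under the same hypothesis as \cite{BP}.

\medskip\noindent\textbf{Condition 1.} There is a positive integer $\lambda_0$
such that $|\Lambda_{ii}(t)|\le\lambda_0$ for all $i\in\mathcal E$ and $t\ge0$.

\medskip\noindent\textbf{Step (1): Construction.}
The following coupling is that of \cite{BP}. Let $\mathcal N=\{N(t)\}_{t\ge0}$ be
a Poisson process of intensity $\lambda_0$. Start $\J$ from $\bm\alpha$ and hold
it constant between the arrivals of $\mathcal N$. At an arrival time $t$, update
it by an independent draw according to the substochastic matrix
$\bm I+\bm\Lambda(t)/\lambda_0$, sending the missing mass to $\star$.

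Put $\mathcal N^{(\lambda_0)}=\mathcal N$, and obtain $\mathcal N^{(n+1)}$ from
$\mathcal N^{(n)}$ by adding the points of a new, independent Poisson process of
intensity $1$. Let $\{\mathcal M^{(n)}\}_{n\ge\lambda_0}$ be a copy of the
sequence $\{\mathcal N^{(n)}\}_{n\ge\lambda_0}$, independent of everything else.
Suppressing $n$ from the notation, write $\chi_1<\chi_2<\cdots$ for the arrivals
of $\mathcal N^{(n)}$ and $\theta_1<\theta_2<\cdots$ for those of
$\mathcal M^{(n)}$, and set $\chi_0=\theta_0=0$. The approximation
$\Jn=\{J^{(n)}(t)\}_{t\ge0}$ is
\[
J^{(n)}(t)=J(\chi_\ell)\quad\text{for }t\in[\theta_\ell,\theta_{\ell+1}),\
\ell\ge0.
\]
We need just two features of this construction:
\begin{itemize}
\item[(A)] $\{\chi_\ell\}$ and $\{\theta_\ell\}$ are the arrival times of two
independent Poisson processes of intensity $n$;
\item[(B)] $\J$ is constant on $[\chi_\ell,\chi_{\ell+1})$, and $\Jn$ takes the
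same value on $[\theta_\ell,\theta_{\ell+1})$.
\end{itemize}

\medskip\noindent\textbf{Step (2): Convergence.}
Discard the null set on which some grid fails to increase strictly to infinity.
Let $\Delta_n\in\mathbb H$ be the function that satisfies
$\Delta_n(\chi_\ell)=\theta_\ell$ for \emph{every} $\ell\ge0$ and is linear in
between. By (B),
\begin{equation}\label{eq:match}
J^{(n)}(\Delta_n(s))=J(s)\quad\text{for all }s\ge0.
\end{equation}
It remains to see how far $\Delta_n$ is from the identity.

\begin{lemma}\label{lem:line}
For each $n\ge\lambda_0\vee16$ there is a random variable $Z_n\ge1$ with
$\E Z_n\le5n$ such that
\begin{equation}\label{eq:line}
\sqrt n\,|\Delta_n(s)-s|\le 2s+\log Z_n\quad\text{for all }s\ge0.
\end{equation}
\end{lemma}

\begin{proof}
Take
\[
Z_n=\sum_{\ell=0}^\infty
\exp\big(\sqrt n\,|\theta_\ell-\chi_\ell|-2\chi_\ell\big),
\]
whose first term is $1$. No term exceeds the sum, so \eqref{eq:line} holds at
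each $s=\chi_\ell$. On $[\chi_\ell,\chi_{\ell+1}]$ the left side of
\eqref{eq:line} is convex and the right side is affine, so it holds there too.

By (A), $\theta_\ell$ and $\chi_\ell$ are independent sums of $\ell$ independent
exponential variables of rate $n$. Hence, for either sign,
\[
\E\,e^{\pm\sqrt n(\theta_\ell-\chi_\ell)-2\chi_\ell}
=\left(\frac{n}{n\mp\sqrt n}\cdot\frac{n}{n\pm\sqrt n+2}\right)^{\ell}
=\left(\frac{n^2}{n^2+n\mp2\sqrt n}\right)^{\ell}
\le\left(\frac{2n}{2n+1}\right)^{\ell},
\]
because $2\sqrt n\le n/2$. Using $e^{|x|}\le e^x+e^{-x}$ and summing over $\ell$
gives $\E Z_n\le2(2n+1)\le5n$.
\end{proof}

\begin{theorem}\label{th:main}
In \eqref{eq:dist}, take $c_k=k$, or any sequence tending to infinity with
$0\le c_k\le k$. Then, for all $n\ge\lambda_0\vee16$,
\begin{equation}\label{eq:main}
\E\exp\big(\sqrt n\,d_{J_1}(\Jn,\J)\big)\le5n^3,
\end{equation}
and for all $q>0$,
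\begin{equation}\label{eq:rate}
\P\Big(d_{J_1}(\Jn,\J)\ge(q+4)(\log n)\,n^{-1/2}\Big)\le5n^{-q-1}.
\end{equation}
Consequently, \eqref{eq:BP} holds for all $q,\varepsilon,\kappa>0$, and
$\Jn\to\J$ almost surely in the $J_1$ topology.
\end{theorem}

\begin{proof}
Put $T=\log n$. In \eqref{eq:dist}, use the time change that equals $\Delta_n$ on
$[0,T]$ and continues with slope $1$. By \eqref{eq:line}, its uniform distance
from the identity is at most $(2T+\log Z_n)/\sqrt n$. By \eqref{eq:match}, the
terms with $k\le T$ of the series in \eqref{eq:dist} vanish, so the series is at
most
\[
\sum_{k>T}2^{-k}\le2^{1-T}=2n^{-\log2}\le2/\sqrt n.
\]
Since $T\ge1$ and $Z_n\ge1$, the first of these two bounds is the larger. Thus,
path by path,
\[
\exp\big(\sqrt n\,d_{J_1}(\Jn,\J)\big)\le e^{2T}Z_n=n^2Z_n .
\]
Taking expectations gives \eqref{eq:main}, and Markov's inequality gives
\eqref{eq:rate}. This implies \eqref{eq:BP}, because
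$3\kappa n^{\varepsilon/2}\ge q+4$ for large $n$. Finally, the right side of
\eqref{eq:rate} is summable, so $d_{J_1}(\Jn,\J)\to0$ almost surely by the
Borel--Cantelli lemma.
\end{proof}

\begin{remark}
The statement of \cite[Theorem 3]{BP} asks only for some sequence of horizons,
and $c_k=k$ serves for all $q$ and $\varepsilon$ at once. The sequence chosen in
the proof given there satisfies $c_k\le k^{\varepsilon}\le k$, so Theorem
\ref{th:main} covers that choice as well (with any negative terms read as $0$).
\end{remark}

\begin{remark}
The discount in $Z_n$ is chosen as follows. Each new grid point multiplies
$\E e^{\pm\sqrt n(\theta_\ell-\chi_\ell)}$ by about $1+1/n$, and the factor
$e^{-2\chi_\ell}$ lowers this ratio to about $1-1/n$. Merely substituting a
Chernoff bound for the moment estimate of \cite{BP} would still require a
cut-off index, together with an estimate of where the grid ends. The discount
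makes the cut-off index unnecessary. Because it is a function of the time
$\chi_\ell$ and not of the index $\ell$, we never need to know how many grid
points fall in $[0,T]$.
\end{remark}

\section{An application to inhomogeneous phase-type distributions}\label{sec:iph}

Let $\tau$ and $\tau^{(n)}$ be the times at which $\J$ and $\Jn$ enter $\star$,
and suppose that $\tau<\infty$ almost surely. The law of $\tau$ is then an
inhomogeneous phase-type distribution \cite{AB}. In \cite[Theorem 5]{BP} it is
shown, with a rate, that $\tau^{(n)}\to\tau$ in probability, and a remark there
obtains almost sure convergence under a condition on the tail of $\tau$. Such a
condition can be avoided by localization, as is done for ruin times in
\cite{AMP}. Here it suffices to evaluate \eqref{eq:line} at the random time
$\tau$.

\begin{corollary}[Absorption times]
Almost surely, $|\tau^{(n)}-\tau|\le(2\tau+3\log n)/\sqrt n$ for all sufficiently
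large $n$. Moreover, $\E|\tau^{(n)}-\tau|\le(2\E\tau+\log(5n))/\sqrt n$ for all
$n\ge\lambda_0\vee16$.
\end{corollary}

\begin{proof}
By \eqref{eq:match} we have $\tau^{(n)}=\Delta_n(\tau)$, so
$\sqrt n\,|\tau^{(n)}-\tau|\le2\tau+\log Z_n$. The first claim follows from
$\P(Z_n\ge n^3)\le5n^{-2}$ and the Borel--Cantelli lemma. The second follows from
Jensen's inequality, which gives $\E\log Z_n\le\log(5n)$.
\end{proof}

\section{Extensions}\label{sec:ext}

Step (2) used only (A), (B) and the bound $d_{\mathcal E}\le1$. The Markov
property, the finiteness of $\mathcal E$ and the joint law of the grids for
different $n$ played no role. Theorem \ref{th:main} therefore holds, with the
same constants, for any pair of processes satisfying (A) and (B) in a space whose
metric is bounded by $1$. An example is the state process of the semi-Markov
scheme in \cite{BMP}, with bounded intensities. The duration process, which is
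also treated there, is not piecewise constant and is not covered by this
observation.

\end{document}
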